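\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Dom}{Dom}

\title{Dirac operators from connections \\
on noncommutative circle bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\k{a}browski and Sitarz that a selfadjoint
strong connection on a noncommutative principal $U(1)$ bundle turns a projectable
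spectral triple into a new one. The connection acts on the Dirac operator as a shear,
and the Pythagorean identity shows that a shear leads to an equivalent graph norm.
No theory of twisted modules or of sums of anticommuting operators is needed, and
several of the original assumptions become redundant. We also compare the spectra of
the two operators, determine the compatible connections and recover the example
of the noncommutative three-torus.
\end{abstract}

\section{Introduction}

A connection on a principal $U(1)$ bundle lifts the metric of the base to the total
space. The corresponding Dirac operators were described by Ammann and B\"ar \cite{AB},
and their counterparts for spectral triples by D\k{a}browski and Sitarz \cite{DS}.
The main result of \cite{DS} (Propositions 5.7 and 5.8 there) says that twisting the
Dirac operator of the base by a selfadjoint strong connection $\omega$ gives a
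selfadjoint operator $D_\omega$, which is the horizontal part of a new spectral triple
over the total space. The proof goes through hermitian connections and Dirac operators
twisted by projective modules, and so do its extensions in \cite{DSZ,ZD}. Projective
modules also underlie the later constructions which start from the base alone
\cite{SW,Ka,Wa}. The work closest to ours is that of \'Ca\'ci\'c and Mesland \cite{CM},
who treat compact connected Lie groups in a different framework. They regard a change
of connection as a perturbation that is bounded on each isotypical subspace, and rely
on results of Lesch and Mesland \cite{LM} on sums of weakly anticommuting operators.

In this note we prove the full result of \cite{DS} (Theorem \ref{main}) by comparing
the new Dirac operator directly with the given one. The proof consists of one estimate
(Proposition \ref{shear}) and two short algebraic lemmas, and it uses only the first
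properties of selfadjoint operators.

\section{Change of connection on a classical $U(1)$ bundle}

We begin with the classical picture, which serves only as motivation.
Let $\pi:M\to N$ be a principal $U(1)$ bundle with a connection, $K$ its fundamental
vector field, and $e_j$ the horizontal lifts of a local orthonormal frame $f_j$ on $N$.
If we add $\pi^*\alpha$ to the connection form, then $e_j$ becomes $e_j-\alpha(f_j)K$.
So the principal symbol of the Dirac operator is composed with the shear
$$ (\xi_0,\xi)\longmapsto(\xi_0,\ \xi-\xi_0\,\alpha), $$
where $\xi_0$ and $\xi$ are the vertical and the horizontal component of a covector.
The shear moves a covector by $|\alpha|\,|\xi_0|$, and $|\xi_0|$ is at most the length
of the covector both before and after the move. Therefore lengths change by a factor
of at most $1+|\alpha|$ in either direction, however large $\alpha$ may be. We shall
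repeat this argument with operators in place of symbols.

\section{Noncommutative $U(1)$ bundles and spectral triples}

We recall the setting of \cite{DS}, making the domains explicit. Let $\CA$ be a unital
$*$-algebra with an action of $U(1)$, let $\CA^{(k)}$ be the space of its elements of
degree $k\in\Z$, and put $\CB=\CA^{(0)}$. The bundle is assumed to be principal, that
is, $\bigoplus_k\CA^{(k)}$ is a Hopf-Galois extension of $\CB$. We allow $\CA$ to be
larger than this direct sum, as is the case for smooth algebras. Principality means
that the canonical map, given by $u\otimes_\CB v\mapsto uv\otimes z^k$ for
$v\in\CA^{(k)}$, is bijective. Taking homogeneous components of a preimage of
$1\otimes z^k$, we get for each $k$ a finite sum (cf.\ \cite{Ul})
\begin{equation}\label{unit}
 1=\sum_i u_iv_i,\qquad u_i\in\CA^{(-k)},\quad v_i\in\CA^{(k)}.
\end{equation}
This is all that we shall use of principality.

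Let $(\CA,\CH,D,J)$ be a real spectral triple of KR-dimension $3$, where we identify
the elements of $\CA$ with the bounded operators representing them. Thus $D$ is
selfadjoint with compact resolvent, and each $a\in\CA$ preserves $\Dom D$ and has a
bounded commutator with $D$. The antiunitary $J$ satisfies $J^2=-1$ and $JD=DJ$, and
$J\CA J^{-1}$ commutes with $\CA$ and with the space $\Omega^1_D(\CA)$ of one-forms
$\sum_i p_i[D,q_i]$, $p_i,q_i\in\CA$.

The triple is assumed to be equivariant. This means that the action is implemented by
unitaries $e^{it\delta}$ commuting with $D$, where $\delta$ is selfadjoint with
spectrum in $\Z$, the algebra preserves $\Dom\delta$, and
$$ J\delta=-\delta J,\qquad [\delta,a]=\delta(a)\in\CA. $$
We write
$$ \CH_k=\ker(\delta-k),\qquad \CE_k=\CH_k\cap\Dom D,\qquad
   \CE=\operatorname{span}\bigcup_k\CE_k, $$
and call a bounded operator {\em invariant} if it preserves every $\CH_k$. Since the
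projections onto the $\CH_k$ commute with $D$, the restriction of $D$ to $\CE_k$ is
selfadjoint in $\CH_k$, and $\CE$ is a core for $D$.

\subsection{Projectability}

\begin{dfn}[\cite{DS}]\label{proj}
The triple is {\em projectable} if it is equipped with an invariant operator
$\Gamma=\Gamma^*$, $\Gamma^2=1$, which preserves $\Dom D$, commutes with $\CA$ and
anticommutes with $J$. The {\em horizontal part} of $D$ is
$$ D_h=\tfrac12\Gamma[\Gamma,D]=\tfrac12(D-\Gamma D\Gamma). $$
The {\em fibres have constant length} if, on $\Dom D\cap\Dom\delta$,
\begin{equation}\label{split}
 D=D_h+\Gamma\delta+Z,
\end{equation}
where $Z$ is bounded and commutes with $J\CA J^{-1}$.
\end{dfn}

Both properties are assumed from now on. As in \cite{DS}, the length of the fibres
has been normalized to $2\pi$. We call an operator {\em odd} if it anticommutes with
$\Gamma$, so that $D_h$ is odd. On $\CE$ the operator $Z$ is symmetric and preserves
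degrees, hence it is selfadjoint and invariant. The Dirac operator of the base is
$$ D_0=D_h|_{\CE_0}=(D-Z)|_{\CE_0}. $$

\subsection{Shearing the Dirac operator}

We need three standard facts \cite{RS}. A densely defined symmetric operator $T$ is
selfadjoint if and only if $T\pm i$ are onto, and essentially selfadjoint if and only
if they have dense range. Adding a bounded selfadjoint operator preserves
selfadjointness. A selfadjoint operator has compact resolvent if and only if its
domain, with the graph norm, embeds compactly in the Hilbert space.

\begin{pro}\label{shear}
We have $\Dom D\subset\Dom\delta$. Let $W$ be bounded, selfadjoint, invariant and odd,
and define on $\Dom D$
$$ S_W=D_h+W\delta,\qquad T_W=S_W+\Gamma\delta=D-Z+W\delta . $$
Then $S_W$ is essentially selfadjoint, $T_W$ is selfadjoint with compact resolvent,
and $\CE$ is a core for both. Moreover, for $\psi\in\Dom D$,
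\begin{equation}\label{equiv}
 (1+\|W\|)^{-1}\,\|T_0\psi\|\le\|T_W\psi\|\le(1+\|W\|)\,\|T_0\psi\| .
\end{equation}
\end{pro}

\begin{proof}
We work first on $\CE$. On $\CE_k$ we have $\delta=k$, so there $S_W$ and $T_W$ differ
from $D$ by bounded selfadjoint operators on $\CH_k$. Hence $S_W\pm i$ and $T_W\pm i$
map $\CE_k$ onto $\CH_k$, and $S_W$, $T_W$ are essentially selfadjoint on $\CE$.

For $\psi\in\CE_k$ the mixed term in $\|S_W\psi+k\Gamma\psi\|^2$ is
$k\langle\psi,(S_W\Gamma+\Gamma S_W)\psi\rangle$, which vanishes as $S_W$ is odd.
Summing over $k$ we get
\begin{equation}\label{pyth}
 \|T_W\psi\|^2=\|S_W\psi\|^2+\|\delta\psi\|^2,\qquad \psi\in\CE .
\end{equation}
This holds also for $W=0$, so that
$$ \|\delta\psi\|\le\|T_W\psi\|\qquad\hbox{and}\qquad\|\delta\psi\|\le\|T_0\psi\| . $$
Since $T_W-T_0=W\delta$, the triangle inequality gives \eqref{equiv} on $\CE$.

Now $T_0=D-Z$, the space $\CE$ is a core for $D$, and $\delta$ is closed. So $\delta$,
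and with it $S_W$ and $T_W$, are defined on $\Dom D$ and continuous for the graph norm
of $D$. Thus $\CE$ is a core for $S_W$ and $T_W$, and \eqref{equiv} extends to
$\Dom D$. By \eqref{equiv} the graph norms of $T_W$ and $D$ are equivalent. Therefore
$T_W$ is closed, hence selfadjoint, and it has compact resolvent because $D$ has.
\end{proof}

\begin{rem}
The first paragraph of the proof is the argument by isotypical subspaces used in
\cite{CM}. The identity \eqref{pyth} is the quadratic form version of the formula for
the square of the Dirac operator in \cite{DS}, which goes back to \cite{AB}. See
\cite[Sect.~3]{LM} for much more general graph norm estimates. The shortcut lies in
applying it to the old and to the new operator at once.
\end{rem}

\section{Connections}

\begin{dfn}[\cite{DS}]\label{conn}
A {\em connection} is an invariant one-form $\omega=\sum_ip_i[D,q_i]$ which satisfies
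the vertical field condition $\sum_ip_i\delta(q_i)=1$. Its covariant derivative is
$$ \nabla_\omega(a)=[D,a]-\delta(a)\,\omega . $$
The connection is {\em strong} if $\nabla_\omega(a)\in\Omega^1_D(\CB)\CA$ for all
$a\in\CA$.
\end{dfn}

With a connection $\omega$ we associate the bounded operator
\begin{equation}\label{W}
 W=J(\omega-\Gamma)^*J^{-1}=J\omega^*J^{-1}+\Gamma ,
\end{equation}
which is selfadjoint whenever $\omega$ is.

\begin{lemma}\label{odd}
The operators $Z$ and $W$ commute with $\CA$, and $W$ is invariant and odd.
\end{lemma}

\begin{proof}
As $J$ commutes with $D$ and anticommutes with both $\Gamma$ and $\delta$, it commutes
with $D_h$ and $\Gamma\delta$, and hence with $Z$. Thus
$[Z,a]=J^{-1}[Z,JaJ^{-1}]J=0$. By \eqref{split}, for any $p_i,q_i\in\CA$,
\begin{equation}\label{forms}
 \sum_ip_i[D,q_i]=\sum_ip_i[D_h,q_i]+\Gamma\sum_ip_i\delta(q_i).
\end{equation}
So $\omega-\Gamma=\sum_ip_i[D_h,q_i]$ is odd. It is also invariant, and both properties
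pass to $W$ because $J\Gamma=-\Gamma J$ and $J\CH_k=\CH_{-k}$. Finally, $\omega^*$
commutes with $J\CA J^{-1}=J^{-1}\CA J$, so $J\omega^*J^{-1}+\Gamma$ commutes
with $\CA$.
\end{proof}

\subsection{The Dirac operator defined by a connection}

The algebra and the one-forms act on $\CH$ from the right by
$$ \psi a=Ja^*J^{-1}\psi,\qquad \psi\eta=-J\eta^*J^{-1}\psi . $$
It follows at once that $\CE_l\,\CA^{(k)}\subset\CE_{l+k}$ and, for $\psi\in\Dom D$,
\begin{equation}\label{right}
 \psi(a\eta)=(\psi a)\eta,\qquad \psi[D,a]=D(\psi a)-(D\psi)a .
\end{equation}

\begin{dfn}[\cite{DS}]
The operator $D_\omega^{(k)}$ in $\CH_k$ is the closure of the linear map given on the
span $\CE_0\CA^{(k)}$ by
\begin{equation}\label{twist}
 ha\longmapsto(D_0h)a+h\nabla_\omega(a),\qquad h\in\CE_0,\quad a\in\CA^{(k)} .
\end{equation}
The {\em twisted Dirac operator} $D_\omega$ is the closure of
$\bigoplus_kD_\omega^{(k)}$, and
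$$ \CD_\omega=\Gamma\delta+D_\omega . $$
\end{dfn}

The next lemma shows in particular that \eqref{twist} is well defined.

\begin{lemma}\label{formula}
We have $\CE_0\CA^{(k)}=\CE_k$, and $D_\omega^{(k)}=D_h+kW$ with domain $\CE_k$.
\end{lemma}

\begin{proof}
By \eqref{unit}, any $\psi\in\CE_k$ equals $\sum_i(\psi u_i)v_i$, where
$\psi u_i\in\CE_0$. This proves the first claim. Next, as in \cite{DS}, we use
\eqref{right} to compute
$$
\begin{aligned}
(D_0h)a+h\nabla_\omega(a)
 &=(Dh-Zh)a+D(ha)-(Dh)a-k(ha)\omega\\
 &=(D-Z+kJ\omega^*J^{-1})(ha)\\
 &=(D_h+kW)(ha).
\end{aligned}
$$
On $\CE_k$ this operator is a bounded perturbation of $D$, so it is already closed.
\end{proof}

We can now prove the result of D\k{a}browski and Sitarz.

\begin{thm}\label{main}
Let $(\CA,\CH,D,J,\delta,\Gamma)$ be a projectable real spectral triple with fibres of
constant length over a principal $U(1)$ bundle $\CB\hookrightarrow\CA$. Let $\omega$
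be a selfadjoint connection, not necessarily strong. Then:
\begin{itemize}
\item[(i)] $D_\omega$ is selfadjoint, and every $a\in\CA$ preserves its domain and has
a bounded commutator with it;
\item[(ii)] $(\CA,\CH,\CD_\omega)$ is an equivariant spectral triple (in general not
real), and $\Dom\CD_\omega=\Dom D$;
\item[(iii)] this triple is projectable with the same $\Gamma$, its fibres have
constant length, and the closure of its horizontal part is $D_\omega$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{odd}, Proposition \ref{shear} applies to the operator \eqref{W}. By
Lemma \ref{formula}, $D_\omega$ is the closure of $S_W|_\CE$. So it is the closure of
$S_W$, and it is selfadjoint. The sum $\CD_\omega$, with its natural domain
$\Dom\delta\cap\Dom D_\omega$, is a symmetric extension of the selfadjoint operator
$T_W$. Hence
\begin{equation}\label{new}
 \CD_\omega=T_W=D-Z+W\delta ,
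\end{equation}
which has domain $\Dom D$, has compact resolvent and commutes with $e^{it\delta}$.

Each $a\in\CA$ preserves $\Dom D$ and commutes with $Z$, $W$ and $\Gamma$. So on
$\Dom D$
$$ [\CD_\omega,a]=[D,a]+W\delta(a),\qquad [D_\omega,a]=[D,a]+(W-\Gamma)\delta(a), $$
and both are bounded. As $\Dom D$ is a core for $D_\omega$, it follows by closure that
$a$ preserves $\Dom D_\omega$ and that the second formula holds there. This proves
(i) and (ii).

Finally, $S_W$ is odd while $\Gamma\delta$ commutes with $\Gamma$. Hence
$\frac12\Gamma[\Gamma,\CD_\omega]=S_W$, and \eqref{split} holds for $\CD_\omega$ with
zero remainder. This proves (iii).
\end{proof}

\begin{rem}\label{hyp}
The statement in \cite{DS} has further hypotheses, none of which was used above. The
condition $[Z,\CA]=0$, imposed there for (ii) and (iii), always holds by
Lemma \ref{odd}. Two conditions on the differential calculus follow from
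\eqref{forms}: the equality $[D,b]=[D_h,b]$ for $b\in\CB$ and, on taking the part that
commutes with $\Gamma$, the implication
$\sum_ip_i[D,q_i]=0\Rightarrow\sum_ip_i\delta(q_i)=0$. The assumptions on the
multiplication map $\CH_0\otimes_\CB\CA^{(k)}\to\CH_k$ serve to make \eqref{twist}
densely and well defined, which is Lemma \ref{formula}. Strongness is needed only to
interpret $\nabla_\omega$ as a covariant derivative over the base.
\end{rem}

\begin{rem}
The triples over the base come with no further work. Both $D_h|_{\CE_k}$ and
$D_\omega^{(k)}$ are odd, and they are bounded selfadjoint perturbations of
$D|_{\CE_k}$. So each of them defines an even spectral triple over $\CB$ on $\CH_k$.
\end{rem}

\subsection{Spectrum and compatibility}

The proof also controls the spectrum of the new operator. Let
$\mu_1(T)\le\mu_2(T)\le\dots$ be the eigenvalues of $|T|$, counted with multiplicity.

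\begin{cor}\label{spec}
For a selfadjoint connection $\omega$ and $c=1+\|\omega-\Gamma\|$,
$$ c^{-1}\bigl(\mu_n(D)-\|Z\|\bigr)\le\mu_n(\CD_\omega)\le
   c\,\bigl(\mu_n(D)+\|Z\|\bigr). $$
In particular, $\CD_\omega$ and $D$ have the same spectral dimension.
\end{cor}

\begin{proof}
By the min-max principle \cite{RS}, $\mu_n(T)$ is the minimum of $\|T|_V\|$ over the
$n$-dimensional subspaces $V\subset\Dom T$. The two operators have the same domain, so
it suffices to apply \eqref{equiv} with $T_0=D-Z$ and $\|W\|=\|\omega-\Gamma\|$.
\end{proof}

In \cite{DS} a connection is called {\em compatible} with $D$ when $D_\omega$ agrees
with $D_h$ on a dense set of vectors.

\begin{cor}\label{comp}
A connection $\omega$ is compatible with $D$ if and only if $\omega=\Gamma$.
\end{cor}

\begin{proof}
If $\omega=\Gamma$, then $W=0$ and $D_\omega=D_h$ on $\CE$. Conversely, let
$D_\omega\psi=D_h\psi$ for a dense set of $\psi$. By Lemma \ref{formula}, for such
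$\psi$ and any $\phi\in\CE$,
$$ 0=\langle\phi,(D_\omega-D_h)\psi\rangle=\langle W^*\delta\phi,\psi\rangle . $$
So $W^*$ vanishes on $\CH_k$ for $k\neq0$. For $h\in\CH_0$, the identity \eqref{unit}
with $k=1$ and Lemma \ref{odd} give $W^*h=\sum_iu_iW^*v_ih=0$. Hence $W=0$, that is,
$\omega=\Gamma$.
\end{proof}

\section{The noncommutative three-torus}

Let us recover the example of \cite{DS}. Let $\CA$ be the smooth algebra of
$\T^3_\theta$, with unitary generators $U_1,U_2,U_3$ and derivations
$\delta_j(U_l)=\delta_{jl}U_l$. We take its flat real spectral triple, for any spin
structure in which $\delta_3$ has integer spectrum. With $\sigma^j$ the Pauli matrices,
$$ D=\sum_{j=1}^3\sigma^j\delta_j,\qquad J\sigma^j=-\sigma^jJ,\qquad
   J\delta_j=-\delta_jJ . $$
For $\delta=\delta_3$ the base $\CB$ is the two-torus generated by $U_1,U_2$, and
\eqref{unit} reads $1=U_3^{-k}U_3^k$. Definition \ref{proj} holds with
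$\Gamma=\sigma^3$ and $Z=0$.

\begin{cor}
The connections on this bundle are the one-forms
$$ \omega=\sigma^1\omega_1+\sigma^2\omega_2+\sigma^3,\qquad \omega_1,\omega_2\in\CB . $$
All of them are strong, and only $\sigma^3$ is compatible with $D$. For selfadjoint
$\omega_1,\omega_2$ the operator
$$ \CD_\omega=D-\bigl(\sigma^1J\omega_1J^{-1}+\sigma^2J\omega_2J^{-1}\bigr)\delta_3 $$
is selfadjoint on $\Dom D$ and defines a spectral triple of spectral dimension $3$.
\end{cor}

\begin{proof}
Since $[D,a]=\sum_j\sigma^j\delta_j(a)$ and $\sigma^j=U_j^{-1}[D,U_j]$, the one-forms
are exactly the sums $\sum_j\sigma^j\omega_j$ with $\omega_j\in\CA$. Invariance means
that $\omega_j\in\CB$, and the vertical field condition that $\omega_3=1$. Then
$$ \nabla_\omega(a)=\sum_{j=1,2}\sigma^j\bigl(\delta_j(a)-\delta_3(a)\omega_j\bigr)
   \in\Omega^1_D(\CB)\CA . $$
The remaining claims follow from Theorem \ref{main}, formula \eqref{new} and
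Corollaries \ref{spec} and \ref{comp}.
\end{proof}

\begin{rem}\label{KR}
In \cite{DS,ZD} the selfadjointness of $D_\omega$ is deduced from the Kato-Rellich
theorem, with $J\omega J^{-1}\delta$ regarded as a perturbation of $D$. That theorem
requires a relative bound smaller than $1$, and it would give $\Dom D_\omega=\Dom D$.
This fails already for $\omega=\sigma^3$, where $D_\omega$ is the closure of
$\sigma^1\delta_1+\sigma^2\delta_2$. Indeed, if $h\in\CE_0$ is an eigenvector of $D_0$,
then $\sum_{m\ge1}m^{-1}U_3^mh$ lies in $\Dom D_\omega$ but not in $\Dom D$. So that
step needs to be replaced, as it is in Proposition \ref{shear}.
\end{rem}

\section{Conclusions}

We have seen that a connection enters the construction of \cite{DS} only through the
odd bounded operator $W$. Once this is known, the new Dirac operator inherits its
domain and the compactness of its resolvent from the given one, by the triangle
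inequality. There is no need to construct the triple over the base first, to verify
that $\nabla_\omega$ is hermitian, to analyse each twisted module and then to
reassemble the spectra. Nor is a theorem on sums of unbounded operators required.

The argument does rely on a Dirac operator being given on the total space. When only
the base carries a spectral triple, as in \cite{SW,Ka,Wa}, a first lift still has to
be constructed by other means.

\end{document}
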